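\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newcommand{\Nb}{\mathbb N}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Leb}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf A short proof of the 3D-2D limit\\ for a thin film with periodic microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Babadjian and Ba\'{\i}a on the $\Gamma$-limit of a nonconvex heterogeneous film whose period is comparable to its thickness. The hypotheses are unchanged; in particular, the stored energy is only measurable in the macroscopic variable. Both $\Gamma$-inequalities follow from one estimate for Lipschitz perturbations that vanish on a grid, and this estimate follows from the continuity of translations in $L^1$. A Lipschitz truncation reduces the lower bound to such perturbations. No integral representation, relaxation or homogenization theorem is used.

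\medskip
\noindent{\bf Keywords:} dimension reduction, thin films, homogenization, $\Gamma$-convergence, Lipschitz truncation.

\medskip
\noindent{\bf MSC 2020:} 49J45, 74B20, 74K35, 74Q05.
\end{abstract}

\section{Introduction and main result}

\noindent This note concerns the membrane limit of a hyperelastic film that is heterogeneous on two scales. Its elastic properties vary measurably from point to point, and they also oscillate in the plane of the film with a period comparable to the thickness. The limit was identified by Babadjian and Ba\'{\i}a \cite[Theorem 1.2]{BB}. The theorem below is theirs, and our contribution is a simpler proof.

The film occupies $\omega\times(-\e,\e)$, where $\omega\subset\Rb^2$ is any bounded open set. Dilating the transverse variable by $1/\e$ maps it onto $\Omega:=\omega\times I$, with $I:=(-1,1)$. Writing $x=(x_\alpha,x_3)$ and $D_\alpha=(D_1,D_2)$, the deformation gradient becomes the $3\times3$ matrix
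\[
D_\e u:=\Big(D_\alpha u\,\Big|\,\frac1\e D_3u\Big),
\]
and the energy density takes the form $W(x,x_\alpha/\e;D_\e u)$.

Homogeneous films were treated by Le Dret and Raoult \cite{LDR}. Braides, Fonseca and Francfort \cite{BFF} proved a general compactness and integral representation theorem, and computed the limit for densities $W(x_3,x_\alpha/\e;\xi)$; see also Shu \cite{S}. Densities $W(x;\xi)$ were studied by Babadjian and Francfort \cite{BF}. The proof in \cite{BB} starts from the representation theorem of \cite{BFF} and identifies the abstract integrand at Lebesgue points. Its upper bound uses two-scale convergence. Its lower bound freezes $x_\alpha$ by means of the decomposition lemma of Bocea and Fonseca \cite{BoF}, the Scorza-Dragoni theorem and a continuous extension of $W$, and then invokes the homogenization theorem of \cite{BFF}. It also needs the continuity of the homogenized density, which is obtained from the relaxation theorem of Acerbi and Fusco \cite{AF}. The multiscale generalization \cite{BB2} follows the same lines, and the recent study of incommensurate films \cite{ABC} also starts from \cite{BFF}. The direct proofs by periodic unfolding in \cite{CDD,FGNZ} concern bulk energies that do not depend on the macroscopic variable.

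Two observations let us dispense with these tools. First, since $W$ is only required to be measurable in $x$, the gradient of the limit deformation can be absorbed into the integrand. It is then unnecessary to reduce to affine maps or to know any regularity of the homogenized density. Second, consider perturbations that have bounded scaled gradient and vanish on a grid of mesh $\e T$, with $T\in\Nb$. Their least energy is the integral of the corresponding $T$-cell problem, up to an error that tends to zero with $\e T$, \emph{uniformly in $T$}. Keeping $T$ fixed gives the upper bound. Adapting $T$ to a given sequence, and truncating that sequence, gives the lower bound.

The individual devices have precedents. Absorbing the limit gradient is familiar from lower semicontinuity proofs. Averaging over the frozen point is taken from \cite{BF,BB}. Viewing the integrand as an $L^1$ map into a space of continuous functions follows Allaire \cite{A}, and the cellwise change of variables is that of periodic unfolding \cite{CDD}. Lipschitz truncation goes back to Liu \cite{L} and to \cite{AF}; for the choice of a good level by averaging see Diening, M\'alek and Steinhauer \cite{DMS}. The reflection argument that makes it uniform in the thickness is due to Braides and Zeppieri \cite{BZ}.

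Let $1<p<\infty$ and $Q':=(0,1)^2$. As in \cite{BB}, the assumptions on $W:\Omega\times\Rb^2\times\Rb^{3\times3}\to\Rb$ are the following:
\begin{itemize}
\item[$(H_1)$] for a.e.\ $x$, the map $(y_\alpha,\xi)\mapsto W(x,y_\alpha;\xi)$ is continuous;
\item[$(H_2)$] for every $(y_\alpha,\xi)$, the map $x\mapsto W(x,y_\alpha;\xi)$ is measurable;
\item[$(H_3)$] for some $\beta>0$, a.e.\ $x$ and every $(y_\alpha,\xi)$,
\[
\frac1\beta|\xi|^p-\beta\le W(x,y_\alpha;\xi)\le\beta(1+|\xi|^p);
\]
\item[$(H_4)$] for a.e.\ $x$ and every $\xi$, the map $y_\alpha\mapsto W(x,y_\alpha;\xi)$ is $Q'$-periodic.
\end{itemize}
On $L^p(\Omega;\Rb^3)$ define
\[
\I_\e(u):=\begin{cases}\displaystyle\int_\Omega W\Big(x,\frac{x_\alpha}\e;D_\e u\Big)\,dx&\text{if }u\in W^{1,p}(\Omega;\Rb^3),\\[2mm]+\infty&\text{otherwise.}\end{cases}
\]
For $T>0$ put $P_T:=(0,T)^2\times I$, and let $\W_T$ be the space of all $\varphi\in W^{1,p}(P_T;\Rb^3)$ that vanish on the lateral boundary $\partial(0,T)^2\times I$. For $\overline\xi\in\Rb^{3\times2}$, the $T$-cell problem is
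\[
W_T(x_\alpha;\overline\xi):=\inf_{\varphi\in\W_T}\frac1{2T^2}\int_{P_T}W\big(x_\alpha,y_3,y_\alpha;(\overline\xi|0)+D\varphi(y)\big)\,dy .
\]
Matrices carry the Euclidean norm, $\Leb^N$ is Lebesgue measure, and $W^{1,p}(\omega;\Rb^3)$ is regarded as the subspace $\{D_3u=0\}$ of $W^{1,p}(\Omega;\Rb^3)$.

\begin{thm}\label{main}
Assume $(H_1)$--$(H_4)$. The limit
\[
W_{\rm hom}(x_\alpha;\overline\xi):=\lim_{T\to+\infty}W_T(x_\alpha;\overline\xi)
\]
exists for a.e.\ $x_\alpha\in\omega$ and all $\overline\xi\in\Rb^{3\times2}$. As $\e\to0$, the functionals $\I_\e$ $\Gamma$-converge in $L^p(\Omega;\Rb^3)$ to
\[
\I_{\rm hom}(u):=\begin{cases}\displaystyle2\int_\omega W_{\rm hom}(x_\alpha;D_\alpha u)\,dx_\alpha&\text{if }u\in W^{1,p}(\omega;\Rb^3),\\[2mm]+\infty&\text{otherwise.}\end{cases}
\]
\end{thm}

The paper is arranged as follows. In Section 2 we show that $W_{\rm hom}$ exists and express $\I_{\rm hom}$ through Lipschitz test functions. Section 3 contains the grid estimate (Lemma \ref{grid}) and the two $\Gamma$-inequalities (Lemmas \ref{upper} and \ref{lower}). The truncation (Lemma \ref{trunc}) is proved in the Appendix, from the Hardy--Littlewood maximal theorem and McShane's extension theorem.

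\section{Preliminary results}

\noindent We begin with two normalizations.

\begin{rmk}
After redefining $W(x,\cdot\,;\cdot)$ for $x$ in a null set, we may suppose that $W$ is Borel and that $(H_1)$, $(H_3)$ and $(H_4)$ hold for every $x$. This affects neither $\I_\e$ nor, by Fubini's theorem, the cell problems at almost every $x_\alpha$. Adding a constant to $W$ shifts $\I_\e$ and $\I_{\rm hom}$ by the same amount. Hence, enlarging $\beta$, we may also suppose that
\begin{equation}\label{growth}
\frac1\beta|\xi|^p\le W(x,y_\alpha;\xi)\le\beta(1+|\xi|^p).
\end{equation}
\end{rmk}

The first lemma is the usual tiling argument.

\begin{lemma}\label{limit}
The limit $W_{\rm hom}(x_\alpha;\overline\xi)$ exists and equals $\inf_{T\in\Nb}W_T(x_\alpha;\overline\xi)$.
\end{lemma}

\begin{proof}
Omit the arguments $(x_\alpha;\overline\xi)$ and put $b:=\beta(1+|\overline\xi|^p)$. Let $S\in\Nb$ and let $T\ge S$ be real. Place $\lfloor T/S\rfloor^2$ translates of an element of $\W_S$ side by side in $P_T$, and extend by zero to the remaining part, whose base has area at most $2ST$. By periodicity, $W_T\le W_S+2bS/T$. Extending elements of $\W_T$ by zero to $P_{\lceil T\rceil}$ gives, in the same way, $W_{\lceil T\rceil}\le W_T+2b/T$. Thus
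\[
\inf_{n\in\Nb}W_n-\frac{2b}T\le W_T\le W_S+\frac{2bS}T .
\]
Let $T\to+\infty$, and then take the infimum over $S$.
\end{proof}

Given $u\in W^{1,p}(\omega;\Rb^3)$, fix a Borel representative of $D_\alpha u$ and set
\[
V(x,y_\alpha;\xi):=W\big(x,y_\alpha;(D_\alpha u(x_\alpha)|0)+\xi\big).
\]
This function is Borel, continuous in $(y_\alpha,\xi)$ and periodic in $y_\alpha$. With $c:=2^p\beta$ and $a:=c(1+|D_\alpha u|^p)\in L^1(\omega)$, it satisfies
\begin{equation}\label{Vgrowth}
0\le V(x,y_\alpha;\xi)\le a(x_\alpha)+c|\xi|^p .
\end{equation}
Moreover, for all $w\in W^{1,p}(\Omega;\Rb^3)$,
\begin{equation}\label{shift}
\I_\e(u+w)=\int_\Omega V\Big(x,\frac{x_\alpha}\e;D_\e w\Big)\,dx .
\end{equation}
For $T\in\Nb$ and $\Lambda>0$, let $\W_T^\Lambda:=\{\varphi\in\W_T:|D\varphi|\le\Lambda\text{ a.e.}\}$ and
\begin{equation}\label{m}
m_T^\Lambda(x_\alpha):=\inf_{\varphi\in\W_T^\Lambda}\frac1{2T^2}\int_{P_T}V(x_\alpha,y_3,y_\alpha;D\varphi(y))\,dy .
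\end{equation}
Testing with $\varphi=0$ shows that $0\le m_T^\Lambda\le a$.

\begin{lemma}\label{inf}
The functions $m_T^\Lambda$ and $W_{\rm hom}(\,\cdot\,;D_\alpha u(\cdot))$ are measurable, and
\[
\I_{\rm hom}(u)=\inf_{T\in\Nb,\ \Lambda>0}\ 2\int_\omega m_T^\Lambda\,dx_\alpha .
\]
\end{lemma}

\begin{proof}
The integral in \eqref{m} is measurable in $x_\alpha$. By \eqref{Vgrowth} it is also continuous in $\varphi$ for the $W^{1,p}$ norm. The infimum can therefore be taken over a fixed countable dense subset of $\W_T^\Lambda$, so $m_T^\Lambda$ is measurable.

The union $\bigcup_\Lambda\W_T^\Lambda$ is dense in $\W_T$: extend by zero laterally, contract slightly in $y_\alpha$ towards the centre of the square, reflect across $y_3=\pm1$, and mollify. Hence $m_T^\Lambda$ decreases to $W_T(\,\cdot\,;D_\alpha u)$ as $\Lambda\to+\infty$. By Lemma \ref{limit},
\[
m_T^\Lambda\ge W_{\rm hom}(\,\cdot\,;D_\alpha u)=\lim_{T\to+\infty}\lim_{\Lambda\to+\infty}m_T^\Lambda ,
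\]
and we conclude by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent For $\delta>0$, let $\mathcal Q_\delta$ be the family of squares $Q=\delta(k+Q')$, $k\in\Zb^2$, whose closure lies in $\omega$, and let $\omega_\delta$ be their union. Every point of $\omega$ at distance greater than $\sqrt2\,\delta$ from $\partial\omega$ lies in the closure of such a square. Hence $\Leb^2(\omega\setminus\omega_\delta)\to0$ as $\delta\to0$.

We always take $\delta=\e T$ with $T\in\Nb$. For $w\in W^{1,p}(\Omega;\Rb^3)$ and $Q=\delta(k+Q')\in\mathcal Q_\delta$, put
\[
w^Q(y):=\frac1\e\,w(\delta k+\e y_\alpha,y_3),\qquad y\in P_T .
\]
The change of variables $x=(\delta k+\e y_\alpha,y_3)$ maps $P_T$ onto $Q\times I$, and
\begin{equation}\label{change}
Dw^Q(y)=D_\e w(x),\qquad dx=\e^2dy,\qquad\frac{x_\alpha}\e-y_\alpha\in\Zb^2 .
\end{equation}

\begin{defi}
Let $\A(\e,T,\Lambda)$ be the set of all $w\in W^{1,p}(\Omega;\Rb^3)$ that vanish outside $\omega_{\e T}\times I$ and satisfy $w^Q\in\W_T^\Lambda$ for every $Q\in\mathcal Q_{\e T}$.
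\end{defi}

Because of the zero lateral values, the pieces $w^Q\in\W_T^\Lambda$ can be prescribed independently of one another. Every $w\in\A(\e,T,\Lambda)$ satisfies $|D_\e w|\le\Lambda$ and $|w|\le\Lambda\e T$.

\begin{lemma}\label{grid}
Let $u\in W^{1,p}(\omega;\Rb^3)$ and $\Lambda>0$. There is a function $\rho_\Lambda$, with $\rho_\Lambda(\delta)\to0$ as $\delta\to0$, such that for all $\e>0$ and all $T\in\Nb$,
\[
\Big|\inf_{w\in\A(\e,T,\Lambda)}\I_\e(u+w)-2\int_\omega m_T^\Lambda\,dx_\alpha\Big|\le\rho_\Lambda(\e T).
\]
\end{lemma}

\begin{proof}
Let $X$ be the separable Banach space of continuous functions on the compact set $[0,1]^2\times\{|\xi|\le\Lambda\}$, with the supremum norm. Define $F:\Rb^3\to X$ by $F(x):=V(x,\cdot\,;\cdot)$ for $x\in\Omega$, and $F:=0$ elsewhere. The distance from $F(x)$ to a fixed element of $X$ is a countable supremum of measurable functions of $x$, so $F$ is strongly measurable. By \eqref{Vgrowth}, $F\in L^1(\Rb^3;X)$. Translations are continuous in this space, as one sees from the scalar case by approximating with simple functions. Thus
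\[
\tau(\delta):=\sup_{h\in(-\delta,\delta)^2}\int_{\Rb^3}\|F(x_\alpha+h,x_3)-F(x)\|_X\,dx\longrightarrow0\qquad\text{as }\delta\to0 .
\]

Put $\delta:=\e T$. For $Q\in\mathcal Q_\delta$ let
\[
e_Q:=\inf_{w\in\A(\e,T,\Lambda)}\int_{Q\times I}V\Big(x_\alpha,x_3,\frac{x_\alpha}\e;D_\e w\Big)\,dx .
\]
Replace the first argument $x_\alpha$ of $V$ by a fixed point $z\in Q$. By \eqref{change} and periodicity, the infimum becomes exactly $2\delta^2m_T^\Lambda(z)$. Since $|D_\e w|\le\Lambda$, the integrand changes by at most $\|F(z,x_3)-F(x)\|_X$. Therefore
\[
|e_Q-2\delta^2m_T^\Lambda(z)|\le\int_{Q\times I}\|F(z,x_3)-F(x)\|_X\,dx .
\]
Average over $z\in Q$, substitute $z=x_\alpha+h$, and sum over the squares:
\[
\sum_{Q\in\mathcal Q_\delta}\Big|e_Q-2\int_Qm_T^\Lambda\,dz\Big|
\le\frac1{\delta^2}\int_{(-\delta,\delta)^2}\int_{\Rb^3}\|F(x_\alpha+h,x_3)-F(x)\|_X\,dx\,dh\le4\tau(\delta).
\]
By \eqref{shift} and the independence of the pieces,
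\[
\inf_{w\in\A(\e,T,\Lambda)}\I_\e(u+w)=\sum_{Q\in\mathcal Q_\delta}e_Q+\int_{(\omega\setminus\omega_\delta)\times I}V\Big(x,\frac{x_\alpha}\e;0\Big)\,dx .
\]
The last integral and $2\int_{\omega\setminus\omega_\delta}m_T^\Lambda$ both lie between $0$ and $2\int_{\omega\setminus\omega_\delta}a$. So we may take $\rho_\Lambda(\delta):=4\tau(\delta)+2\int_{\omega\setminus\omega_\delta}a\,dx_\alpha$.
\end{proof}

\begin{lemma}\label{upper}
For every $u\in W^{1,p}(\omega;\Rb^3)$ and every sequence $\e_n\to0^+$, there are $u_n\to u$ in $L^p(\Omega;\Rb^3)$ with $\limsup_n\I_{\e_n}(u_n)\le\I_{\rm hom}(u)$.
\end{lemma}

\begin{proof}
Fix $T$ and $\Lambda$. Lemma \ref{grid} provides $w_n\in\A(\e_n,T,\Lambda)$ with
\[
\I_{\e_n}(u+w_n)\to2\int_\omega m_T^\Lambda\,dx_\alpha ,
\]
and $|w_n|\le\Lambda\e_nT\to0$. Lemma \ref{inf} and a diagonal argument finish the proof.
\end{proof}

\begin{rmk}
Each of these $u_n$ coincides with $u$ near $\partial\omega\times I$. No separate argument is needed to match the lateral boundary values of the limit.
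\end{rmk}

\begin{lemma}\label{lower}
If $\e_n\to0^+$ and $u_n\to u$ in $L^p(\Omega;\Rb^3)$, then $\liminf_n\I_{\e_n}(u_n)\ge\I_{\rm hom}(u)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may suppose that the energies are finite and converge to a finite limit. By \eqref{growth}, $\{D_{\e_n}u_n\}$ is bounded in $L^p$. Since $p>1$, it follows that $u\in W^{1,p}(\Omega;\Rb^3)$. Also $D_3u_n\to0$ in $L^p$, so $u\in W^{1,p}(\omega;\Rb^3)$. Set
\[
v_n:=u_n-u,\qquad K:=\sup_n\int_\Omega|D_{\e_n}v_n|^p\,dx<+\infty .
\]

We first choose the grid. Let $T_n$ be the least positive integer such that $\delta_n:=\e_nT_n\ge\|v_n\|_{L^1(\Omega)}^{1/3}$. Then $\delta_n\le\e_n+\|v_n\|_{L^1(\Omega)}^{1/3}\to0$. Define
\[
E_n:=\bigcup_{Q\in\mathcal Q_{\delta_n}}\big\{x\in Q\times I:\ |v_n(x)|>\dist(x_\alpha,\partial Q)\big\}.
\]
At a point of $E_n$, either $\dist(x_\alpha,\partial Q)<\delta_n^2$ or $|v_n(x)|>\delta_n^2$. The first alternative holds on a fraction at most $4\delta_n$ of each square. By Chebyshev's inequality,
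\begin{equation}\label{En}
\Leb^3(E_n)\le4\delta_n\Leb^3(\Omega)+\delta_n^{-2}\|v_n\|_{L^1(\Omega)}\le\big(4\Leb^3(\Omega)+1\big)\delta_n\to0 .
\end{equation}

Now fix $\eta>0$. Since $a$ is integrable, there is $\theta>0$ such that
\begin{equation}\label{theta}
\int_Ba(x_\alpha)\,dx+c\,\theta\le\eta\qquad\text{whenever }B\subset\Omega\text{ and }\Leb^3(B)\le\theta .
\end{equation}
Let $C_p$ be the constant of Lemma \ref{trunc} below, and choose $\Lambda>4$ so large that $C_pK/\log(\Lambda/4)<\theta$. Apply that lemma to each function $v_n^Q$, $Q\in\mathcal Q_{\delta_n}$, and let $w_n\in\A(\e_n,T_n,\Lambda)$ have the resulting functions as its pieces. Put $B_n:=\{x\in\Omega:w_n(x)\ne v_n(x)\}$. Multiplying \eqref{truncest} by $\e_n^2$, using \eqref{change} and summing over $Q$, we get
\[
\int_{B_n}\big(1+|D_{\e_n}w_n|^p\big)\,dx\le\frac{C_pK}{\log(\Lambda/4)}+C_p\Lambda^p\Leb^3(E_n)+2\Leb^2(\omega\setminus\omega_{\delta_n}).
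\]
The last term accounts for the uncovered part of $\Omega$, where $w_n=0$. By \eqref{En}, the right-hand side is less than $\theta$ for large $n$.

Outside $B_n$ we have $Dw_n=Dv_n$ a.e. So \eqref{Vgrowth}, \eqref{shift} and \eqref{theta} give, for large $n$,
\[
\I_{\e_n}(u+w_n)\le\I_{\e_n}(u_n)+\int_{B_n}\big(a+c|D_{\e_n}w_n|^p\big)\,dx\le\I_{\e_n}(u_n)+\eta .
\]
On the other hand, by Lemmas \ref{grid} and \ref{inf},
\[
\I_{\e_n}(u+w_n)\ge2\int_\omega m_{T_n}^\Lambda\,dx_\alpha-\rho_\Lambda(\delta_n)\ge\I_{\rm hom}(u)-\rho_\Lambda(\delta_n).
\]
Let $n\to+\infty$ and then $\eta\to0$.
\end{proof}

The upper bound is trivial when $u\notin W^{1,p}(\omega;\Rb^3)$. Thus Lemmas \ref{limit}, \ref{upper} and \ref{lower} prove Theorem \ref{main}.

\section{Appendix}

\noindent It remains to prove the truncation lemma. We use two classical facts.

\smallskip
(a) (McShane \cite{M}.) A real Lipschitz function on a subset of $\Rb^3$ extends to $\Rb^3$ with the same Lipschitz constant.

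\smallskip
(b) (See Haj\l asz \cite[Theorem 1]{H}.) Let $R\subset\Rb^3$ be a bounded open box, let $1<p<\infty$, and let $\psi\in W^{1,p}(R;\Rb^3)$. There are a function $g\ge0$ and a null set $N$ such that
\begin{equation}\label{haj}
\begin{gathered}
|\psi(y)-\psi(y')|\le|y-y'|\big(g(y)+g(y')\big)\quad\text{for all }y,y'\in R\setminus N,\\
\int_Rg^p\,dy\le C\int_R|D\psi|^p\,dy ,
\end{gathered}
\end{equation}
where $C$ depends only on $p$ and $R$. By scaling, $C$ is unchanged when $R$ is translated or dilated.

\smallskip
We recall the reason for (b). Subtract the mean of $\psi$ and extend to $\widetilde\psi\in W^{1,p}(\Rb^3;\Rb^3)$ with $\|D\widetilde\psi\|_{L^p(\Rb^3)}\le C\|D\psi\|_{L^p(R)}$. Summing the Poincar\'e inequality over dyadic balls centred at two Lebesgue points gives the first line of \eqref{haj}, with $g$ a constant multiple of the maximal function of $|D\widetilde\psi|$. The second line is then the Hardy--Littlewood theorem.

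\begin{lemma}\label{trunc}
There is a constant $C_p$, depending only on $p$, with the following property. Let $T\in\Nb$, $\Lambda>4$ and $\psi\in W^{1,p}(P_T;\Rb^3)$, and put $d(y):=\dist(y_\alpha,\partial(0,T)^2)$. Then there is $\varphi\in\W_T^\Lambda$ such that
\begin{equation}\label{truncest}
\int_{\{\varphi\ne\psi\}}\big(1+|D\varphi|^p\big)\,dy\le\frac{C_p}{\log(\Lambda/4)}\int_{P_T}|D\psi|^p\,dy+C_p\Lambda^p\Leb^3(\{|\psi|>d\}).
\end{equation}
\end{lemma}

\begin{proof}
We first show that \eqref{haj} holds on $P_T$ with a constant independent of $T$. Extend $\psi$ to $R:=(0,T)^2\times(-1,2T-1)$ by successive reflections across the planes $y_3=1,3,5,\dots$ This box is homothetic to $(0,1)^2\times(0,2)$, so (b) applies with $C=C(p)$ and gives
\[
\int_Rg^p\,dy\le CT\int_{P_T}|D\psi|^p\,dy .
\]
The box consists of $T$ layers, each an isometric copy of $P_T$ carrying a copy of $\psi$. On one of them the integral of $g^p$ is at most $C\int_{P_T}|D\psi|^p\,dy$. Transporting $g$ and $N$ from that layer to $P_T$ proves the claim. From now on $g$ and $N$ denote these transported objects.

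Next we choose the level. Since
\[
\int_1^{\Lambda/4}\lambda^p\Leb^3(\{g>\lambda\})\,\frac{d\lambda}\lambda\le\frac1p\int_{P_T}g^p\,dy ,
\]
there is $\lambda\in[1,\Lambda/4]$ such that
\begin{equation}\label{level}
\lambda^p\Leb^3(\{g>\lambda\})\le\frac C{\log(\Lambda/4)}\int_{P_T}|D\psi|^p\,dy .
\end{equation}

Let $G:=\{y\in P_T\setminus N:\ g(y)\le\lambda,\ |\psi(y)|\le d(y)\}$. Define $\varphi:=\psi$ on $G$ and $\varphi:=0$ on $\partial(0,T)^2\times I$. This function is $2\lambda$-Lipschitz. For two points of $G$ this follows from \eqref{haj}. For $y\in G$ and $y'$ on the lateral boundary,
\[
|\varphi(y)-\varphi(y')|=|\psi(y)|\le d(y)\le|y-y'| .
\]
Extend each component of $\varphi$ by (a). Then $|D\varphi|\le2\sqrt3\,\lambda\le4\lambda\le\Lambda$, so $\varphi\in\W_T^\Lambda$. Finally, $\{\varphi\ne\psi\}\subset\{g>\lambda\}\cup\{|\psi|>d\}\cup N$ and $1+|D\varphi|^p\le(1+4^p)\lambda^p$. Hence \eqref{truncest} follows from \eqref{level}.
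\end{proof}

\end{document}
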